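\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Hl}{\mathcal H}
\newcommand{\Du}{\mathcal D}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Modified Benjamin--Ono equation]{A short proof of local well-posedness for the complex-valued modified Benjamin--Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Z.~Guo's theorem that the complex-valued modified Benjamin--Ono equation is locally well-posed in $H^s$, $s\ge1/2$, for data of small $L^2$ norm. The solution is constructed without a gauge transformation or Bourgain spaces. Each dyadic piece is measured in one norm, which inherits every weighted $L^2$ estimate satisfied by free waves. The linear estimate in this norm follows from the fact that Benjamin--Ono waves travel in only one direction.
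\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Cauchy problem for the modified Benjamin--Ono (mBO) equation
\begin{equation}\label{mBO}
u_t+\Hl u_{xx}=u^2u_x,\qquad u(x,0)=\phi(x).
\end{equation}
Here $u$ takes complex values and $\Hl$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. This is the cubic counterpart of the internal wave model of Benjamin \cite{Ben} and Ono \cite{Ono}. The sign of the nonlinearity plays no role below, so the focusing equation is covered too.

Kenig, Ponce and Vega \cite{KPV2} treated small data by combining local smoothing and maximal function estimates. Along these lines Molinet and Ribaud \cite{MR2} reached small data in the Besov space $B^{1/2}_{2,1}$. For real data of any size, variants of Tao's gauge transformation \cite{Tao} give well-posedness in $H^s$ for $s>1/2$ \cite{MR1} and for $s=1/2$ \cite{KT}. Below $H^{1/2}$ the flow is not uniformly continuous \cite{KT}. Guo \cite{Guo} obtained the range $s\ge1/2$ for complex data of small $L^2$ norm. His proof uses spaces $F^s$ modelled on those of Ionescu and Kenig \cite{IK}, a family of quadrilinear convolution bounds, and six dyadic trilinear estimates divided further according to modulation. More recently Tu and Zhou \cite{TZ} proposed an argument for real data in $H^{1/2}$ based on Strichartz estimates and a div-curl lemma; see Remark \ref{rem} about it.

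The equation is invariant under the dilations
\begin{equation}\label{scale}
u_\lambda(x,t)=\lambda^{-1/2}u(x/\lambda,t/\lambda^2),\qquad \phi_\lambda(x)=\lambda^{-1/2}\phi(x/\lambda).
\end{equation}
These preserve the $L^2$ norm, which explains the smallness assumption in the following theorem. It contains the main theorem of Guo \cite[Theorem 1.1]{Guo}. The Besov space $B^s(T)$ is defined in Section \ref{s2}, and the definition of $F^s(T)$ is recalled in Section \ref{s6}.

\begin{theorem}\label{main}
There are an absolute constant $\varepsilon>0$ and, for each $R>0$, a time $T=T(R)>0$ with the following properties. Let $s\ge1/2$, and let $\phi$ belong to
\[
\Omega^s_R=\{\phi\in H^s:\ \norm{\phi}_{L^2}\le\varepsilon,\ \norm{\phi}_{H^{1/2}}\le R\}.
\]

(a) Existence. Problem \eqref{mBO} has a solution $u\in F^s(T)\subset C([-T,T];H^s)$, and $u^3\in B^s(T)$.

(b) Uniqueness. It is the only solution in $C([-T,T];H^{1/2})$ whose cube lies in $B^{1/2}(T)$. This class contains $F^{1/2}(T)$ and all dilates of functions in $F^{1/2}$. On real data, $\phi\mapsto u$ is the unique continuous extension of the classical solution map $H^\infty\to C([-T,T];H^\infty)$.

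(c) Lipschitz continuity. The map $\phi\mapsto u\in C([-T,T];H^s)$ is Lipschitz on every subset of $\Omega_R^s$ that is bounded in $H^s$.
\end{theorem}

The threshold $\varepsilon$ does not depend on $s$, and the uniqueness class contains the set $B(u_0)$ used in \cite{Guo}. We do not revisit the a priori bounds for $s>1/4$, which form a separate result of \cite{Guo}.

We now describe the proof. As in \cite{KPV2,MR2}, the whole nonlinearity is placed in $L^1_xL^2_t$. Smoothing and maximal estimates alone then require an $\ell^1$ sum over the low frequencies, and the bilinear $L^2$ estimate removes this requirement. The difficulty is to have all three estimates for solutions with forcing in $L^1_xL^2_t$. We obtain them together by using the norm $\sup_\mu\norm{u}_{L^2(\mu)}$, where $\mu$ runs over all measures for which free waves of a given frequency obey an $L^2(\mu)$ bound. Since waves move to the right, the cutoff $t'<t$ in Duhamel's formula can be exchanged for a cutoff $y<x$ in space. The norm ignores the new cutoff, and the error is handled by Schur's test. The trilinear estimate then takes a few lines.

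The closest earlier argument is that of Pornnopparath \cite{P} for derivative Schr\"odinger equations in $H^{1/2}$. It relies on the same three free estimates. It also writes the Duhamel term by means of spatially truncated free waves, an idea taken from Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT} and related to the spaces of \cite{IK}. There the decomposition is made on the Fourier side and has a remainder measured in space-time Sobolev norms, and the linear and bilinear estimates are proved for its pieces. What we add is the norm above and the proof of Lemma \ref{key}, which replace that analysis. The condition on $\mu$ is a form of Kato's smoothness condition \cite{Kato}. The multilinear expansion in Section \ref{s5} is standard (see \cite{BT}), and the frequency truncation used with it goes back to Bona and Smith \cite{BS}.

Section \ref{s2} fixes the notation. Section \ref{s3} contains the linear theory and Section \ref{s4} the trilinear estimate. Well-posedness is proved in Section \ref{s5}. Section \ref{s6} serves only to verify the assertions of Theorem \ref{main} that mention the spaces $F^s$.

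\section{Notation and Definitions}\label{s2}

The letters $K,L,M,N$ denote numbers in $\{1,2,4,\dots\}$. Implicit constants may depend on $s$ and on fixed cutoff functions. Fix a smooth even $\eta_0:\R\to[0,1]$ that equals $1$ on $[-5/4,5/4]$ and vanishes outside $[-8/5,8/5]$. For $k\ge1$ put $\eta_k=\eta_0(2^{-k}\cdot)-\eta_0(2^{1-k}\cdot)$. With $D=-i\partial_x$, set
\[
P_{2^k}=\eta_k(D),\qquad P_{\le N}=\eta_0(D/N),\qquad P_{\le1/2}=0,\qquad u_N=P_Nu.
\]
These operators are convolutions with kernels bounded in $L^1$, so they are uniformly bounded on $L^p_xL^2_t$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. Let $I_1=[-4,4]$, and $I_N=\{N/4\le|\xi|\le4N\}$ for $N\ge2$.

Put $\omega(\xi)=-\xi|\xi|$ and
\[
W(t)=e^{it\omega(D)},\qquad \Du G(t)=\frac13\,\partial_x\int_0^tW(t-t')G(t')\,dt'.
\]
We write $W\phi$ for the function $(x,t)\mapsto W(t)\phi(x)$. Since $H^{1/2}\subset L^6$, a function $u\in C([-T,T];H^{1/2})$ has $u^3\in C_tL^2_x$. It solves \eqref{mBO} exactly when
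\begin{equation}\label{int}
u=W\phi+\Du(u^3).
\end{equation}
Unless stated otherwise, space-time norms are taken on $\Sigma=\R\times[-1,1]$.

\begin{definition}
A positive Borel measure $\mu$ on $\Sigma$ is \emph{$N$-admissible} if
\[
\norm{W\phi}_{L^2(\mu)}\le\norm{\phi}_{L^2}\quad\text{for all $\phi\in L^2$ with spectrum in $I_N$}.
\]
For a Borel function $u$ on $\Sigma$, let
\[
\norm{u}_{S_N}=\sup\{\norm{u}_{L^2(\mu)}:\ \mu\text{ is $N$-admissible}\}.
\]
\end{definition}

This norm depends only on $|u|$ and increases with $|u|$. By definition,
\begin{equation}\label{free}
\norm{W\phi}_{S_N}\le\norm{\phi}_{L^2}\quad\text{if $\phi$ has spectrum in $I_N$}.
\end{equation}
The solution space $S^s$ consists of the $u\in C([-1,1];L^2)$ for which the first of the following norms is finite. The second defines the space $B^s(T)$ for the nonlinearity:
\[
\norm{u}_{S^s}^2=\sum_NN^{2s}\norm{u_N}_{S_N}^2,\qquad
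\norm{G}_{B^s(T)}^2=\sum_NN^{2s+1}\norm{G_N}^2_{L^1_xL^2_t(\R\times[-T,T])}.
\]
We write $B^s=B^s(1)$. A dilate of $P_N$ overlaps only boundedly many $P_M$. Hence $u^3\in B^s(T)$ if and only if $u_\lambda^3\in B^s(\lambda^2T)$.

\section{Properties of the Spaces $S_N$}\label{s3}

For $\chi\in C_c^\infty(\R\setminus\{0\})$ define
\[
\Phi_N(x,t)=\frac1{2\pi}\int e^{ix\xi+it\omega(\xi)}\chi(\xi/N)\,d\xi,\qquad
\rho_N(x,t)=\frac{N}{(1+N|x|+N^2|t|)^{3}}.
\]
Then, for some $C=C(\chi)$,
\begin{equation}\label{kernel}
|\Phi_N|\les|t|^{-1/2};\qquad |\Phi_N|\les\rho_N\quad\text{if $xt\le0$ or $|x|\ge CN|t|$}.
\end{equation}
By scaling it is enough to check this for $N=1$. The first bound is van der Corput's lemma. In the two stated regions, the derivative $x-2t|\xi|$ of the phase has modulus $\gtrsim|x|+|t|$ on the support of $\chi$, and three integrations by parts give the second.

The next estimates are classical (see \cite{KPV1,BP}). We include their proofs.

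\begin{lemma}\label{lfree}
Let $\phi,\varphi\in L^2$ have spectra in $I_N$ and $I_M$ respectively. Then
\begin{gather*}
\norm{W\phi}_{L^\infty_xL^2_t}\les N^{-1/2}\norm{\phi}_{L^2},\qquad
\norm{W\phi}_{L^2_xL^\infty_t}\les N^{1/2}\norm{\phi}_{L^2},\\
\norm{W\varphi\,W\phi}_{L^2}\les N^{-1/2}\norm{\varphi}_{L^2}\norm{\phi}_{L^2}\quad\text{if }M\le N/32.
\end{gather*}
\end{lemma}

\begin{proof}
For $N=1$ the first two bounds follow from the Sobolev inequality in $x$ and in $t$ respectively. Let $N\ge2$. The first bound is Plancherel's theorem in $t$ after the substitution $\tau=\omega(\xi)$, since $\omega$ is monotone and $|\omega'|\sim N$ on $I_N$. The second follows from the $TT^*$ argument and Young's inequality, because \eqref{kernel} gives
\[
\int\sup_{|t|\le2}|\Phi_N(x,t)|\,dx\les\int\rho_N(x,0)\,dx+\int_{|x|\le2CN}(N/|x|)^{1/2}dx\les N.
\]
For the third, the map $(\xi,\zeta)\mapsto(\xi+\zeta,\omega(\xi)+\omega(\zeta))$ on $I_N\times I_M$ has Jacobian $2(|\xi|-|\zeta|)\sim N$. It is injective: when $\xi+\zeta$ is fixed, $\xi$ ranges over an interval on which the second component is strictly monotone. Change variables and apply Plancherel's theorem.
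\end{proof}

\begin{lemma}\label{ltrans}
For continuous functions $u,v$ on $\Sigma$ we have
\begin{gather}
\norm{u}_{L^\infty_tL^2_x}+N^{1/2}\norm{u}_{L^\infty_xL^2_t}+N^{-1/2}\big(\norm{u}_{L^2_xL^\infty_t}+\norm{u}_{L^\infty}\big)\les\norm{u}_{S_N},\label{lin}\\
\norm{vu}_{L^2}\les N^{-1/2}\norm{v}_{S_M}\norm{u}_{S_N}\quad\text{if }M\le N/32.\label{bil}
\end{gather}
\end{lemma}

\begin{proof}
By unitarity, Lemma \ref{lfree} and Bernstein's inequality, the following measures are $N$-admissible for a small absolute $c>0$:
\begin{itemize}
\item $dx$ on a line $t=t_0$;
\item $cN\,dt$ on a segment $x=x_0$;
\item $cN^{-1}dx$ on the graph of any Borel function $t(x)$;
\item $cN^{-1}$ times a Dirac mass.
\end{itemize}
This gives \eqref{lin}, on choosing $t(x)$ so that $|u(x,t(x))|\ge\frac12\sup_t|u(x,t)|$.

If $\varphi$ has spectrum in $I_M$ and $\norm{\varphi}_{L^2}=1$, then $cN|W\varphi|^2dxdt$ is $N$-admissible by Lemma \ref{lfree}. So $cN\norm{u\,W\varphi}_{L^2}^2\le\norm{u}_{S_N}^2$. When $\norm{u}_{S_N}=1$, this says that $cN|u|^2dxdt$ is $M$-admissible, which is \eqref{bil}.
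\end{proof}

By \eqref{lin}, $S^s$ embeds in $C([-1,1];H^s)$. In particular the dyadic pieces of a Cauchy sequence in $S^s$ converge uniformly on $\Sigma$, and Fatou's lemma shows that $S^s$ is complete.

The following lemma is the main step.

\begin{lemma}\label{key}
Let $N\ge2$, let $\chi$ be smooth and supported in $\{1/4\le|\xi|\le4\}$, and let $F\in L^1(\R^2)\cap L^1_xL^2_t(\R^2)$. Then
\[
\Big\|\int_{t'<t}W(t-t')\chi(D/N)F(t')\,dt'\Big\|_{S_N}\les N^{-1/2}\norm{F}_{L^1_xL^2_t(\R^2)}.
\]
The same holds for the integral over $t'>t$.
\end{lemma}

\begin{proof}
Fix an $N$-admissible $\mu$. Test it on the wave with $\widehat\phi=e^{-ix_0\xi-it_0\omega(\xi)}1_{[N,2N]}$. This wave has $\norm{\phi}_{L^2}^2\sim N$, and $|W\phi|\gtrsim N$ when $|x-x_0|\le1/(4N)$ and $|t-t_0|\le1/(8N^2)$. Hence every $N^{-1}\times N^{-2}$ rectangle has $\mu$-measure $O(N^{-1})$. Summing over a tiling by such rectangles, we get
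\begin{equation}\label{box}
\int\rho_N(x-y,t-t')\,d\mu(x,t)\les1\quad\text{for all }(y,t')\in\R^2.
\end{equation}

The function to be estimated is $\int U_y\,dy$, where
\[
U_y(x,t)=\int 1_{t'<t}\,\Phi_N(x-y,t-t')f(t')\,dt',\qquad f=F(y,\cdot).
\]
By Minkowski's inequality it suffices to show that $\norm{U_y}_{L^2(\mu)}\les N^{-1/2}\norm{f}_{L^2}$.

The cutoffs $1_{t'<t}$ and $1_{y<x}$ differ only where $(x-y)(t-t')\le0$. Replacing the first by the second and using \eqref{kernel}, we obtain
\[
|U_y|\les|W\phi_y|+E,\qquad E(x,t)=\int\rho_N(x-y,t-t')|f(t')|\,dt',
\]
where $\widehat{\phi_y}(\xi)=e^{-iy\xi}\chi(\xi/N)\widehat f(\omega(\xi))$. By admissibility and the substitution $\tau=\omega(\xi)$,
\[
\norm{W\phi_y}_{L^2(\mu)}\le\norm{\phi_y}_{L^2}\les N^{-1/2}\norm{f}_{L^2}.
\]
Since $\int\rho_N(x,t)\,dt\les N^{-1}$, the Cauchy--Schwarz inequality and \eqref{box} give
\[
\int E^2d\mu\les N^{-1}\iint\rho_N(x-y,t-t')|f(t')|^2\,dt'\,d\mu(x,t)\les N^{-1}\norm{f}_{L^2}^2.
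\]
For the integral over $t'>t$, use the cutoff $1_{y>x}$ instead.
\end{proof}

\begin{corollary}\label{clin}
For $s\ge0$ we have $\norm{W\phi}_{S^s}\les\norm{\phi}_{H^s}$ and $\norm{\Du G}_{S^s}\les\norm{G}_{B^s}$.
\end{corollary}

\begin{proof}
The first bound follows from \eqref{free}. For the second we show that
\[
\norm{\Du G_N}_{S_N}\les N^{1/2}\norm{G_N}_{L^1_xL^2_t}.
\]
Let $N\ge2$. Apply Lemma \ref{key} with $F=\frac N3 1_{|t|\le1}G_N$ and with $\chi(\xi)=i\xi$ on $\{1/2\le|\xi|\le2\}$. If $U$ denotes the integral in that lemma, then $\Du G_N=U-W(t)U(0)$. The last term has norm $\les\norm{U}_{S_N}$ by \eqref{free} and \eqref{lin}. For $N=1$, Minkowski's inequality, \eqref{free} and Bernstein's inequality give
\[
\norm{\Du G_1}_{S_1}\les\norm{\partial_xG_1}_{L^1_tL^2_x}\les\norm{G_1}_{L^1(\Sigma)}\les\norm{G_1}_{L^1_xL^2_t}.
\]
Each $\Du G_N$ lies in $C_tL^2_x$, because $\partial_xG_N\in L^1_tL^2_x$. It remains to sum in $N$.
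\end{proof}

\section{A Trilinear Estimate}\label{s4}

\begin{proposition}\label{tri}
For $s\ge1/2$,
\begin{multline*}
\norm{uvw}_{B^s}\les\norm{u}_{S^s}\norm{v}_{S^{1/2}}\norm{w}_{S^{1/2}}\\
+\norm{u}_{S^{1/2}}\norm{v}_{S^s}\norm{w}_{S^{1/2}}+\norm{u}_{S^{1/2}}\norm{v}_{S^{1/2}}\norm{w}_{S^s}.
\end{multline*}
\end{proposition}

\begin{proof}
Expand $uvw=\sum u_Lv_Mw_N$. By symmetry we consider only terms with $L,M\le N$, and we normalize $\norm{u}_{S^{1/2}}=\norm{v}_{S^{1/2}}=1$. By \eqref{lin},
\begin{equation}\label{max}
\norm{u_L}_{L^2_xL^\infty_t}\les1,\qquad\norm{v_M}_{L^2_xL^\infty_t}\les1.
\end{equation}
Put $\gamma_M=M^{-1/2}+M/N$. Then
\[
\norm{v_Mw_N}_{L^2}\les\gamma_MN^{-1/2}\norm{w_N}_{S_N}.
\]
For $M\le N/32$ this follows from \eqref{bil}. For $M>N/32$ it follows from \eqref{max} and the $L^\infty_xL^2_t$ bound in \eqref{lin}. H\"older's inequality now gives
\[
\norm{u_Lv_Mw_N}_{L^1_xL^2_t}\le\norm{u_L}_{L^2_xL^\infty_t}\norm{v_Mw_N}_{L^2}\les\gamma_MN^{-1/2}\norm{w_N}_{S_N}.
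\]
Exchanging the roles of $u$ and $v$, we have the same bound with $\gamma_L$, and hence with $(\gamma_L\gamma_M)^{1/2}$. As $\sum_{M\le N}\gamma_M^{1/2}\les1$,
\[
\sum_{L,M\le N}\norm{u_Lv_Mw_N}_{L^1_xL^2_t}\les N^{-1/2}\norm{w_N}_{S_N}.
\]
These products are annihilated by $P_K$ unless $K\le8N$. So their contribution to $K^{s+1/2}\norm{P_K(uvw)}_{L^1_xL^2_t}$ is
\[
\les\sum_{N\ge K/8}(K/N)^{s+1/2}\,N^s\norm{w_N}_{S_N}.
\]
By Young's inequality the $\ell^2$ norm of this sequence is $\les\norm{w}_{S^s}$.
\end{proof}

\begin{remark}\label{rem}
The order of integration in $L^1_xL^2_t$ matters. Let $0\ne\widehat\phi\in C_c^\infty(-1,1)$ and $\varphi^N=N^{-1}e^{iNx}\phi(x/N)$. Then $\norm{\varphi^N}_{H^{1/2}}\sim1$ and
\[
W\varphi^N=N^{-1}e^{i(Nx-N^2t)}\big(\phi(x/N-2t)+O(N^{-2})\big).
\]
Thus $\partial_x\big((W\phi)^2\,W\varphi^N\big)$ has frequency $\sim N$, and its norm in any $L^q_tB^{1/2}_{r,2}$ is $\gtrsim N^{1/2}$. The iteration in \cite{TZ} is written out for the modified KdV equation, and its analogue for mBO would bound $\partial_x(u^3)$ in $L^{8/7}_tB^{1/2}_{4/3,2}$. In view of this example, we do not see how it carries over.
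\end{remark}

\section{Proof of Theorem \ref{main}}\label{s5}

Here we prove all the assertions that do not mention $F^s$. We first assume that $\norm{\phi}_{H^{1/2}}\le\delta$, where $\delta$ is a small absolute constant, and work on $[-1,1]$.

\subsection*{Existence and Lipschitz continuity}
Corollary \ref{clin} and Proposition \ref{tri} make \eqref{int} a contraction on a small ball of $S^{1/2}$. We construct the fixed point as a power series, since this shows that one $\delta$ serves for every $s$.

For odd $m$ define $m$-linear maps by
\[
A_1=W,\qquad A_m=\sum_{a+b+c=m}\Du(A_aA_bA_c).
\]
Here $a,b,c$ are odd and positive, and the $m$ arguments are distributed in order among the three factors. When fully expanded, $A_m$ is a sum over ordered ternary trees with $m$ leaves. There are at most $4^m$ such trees, since each has fewer than $2m$ vertices and is determined by the positions of its leaves in depth-first order. Corollary \ref{clin} and Proposition \ref{tri} with $s=1/2$ therefore give an absolute $C_0$ such that
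\begin{equation}\label{Am}
\norm{A_m(\phi^1,\dots,\phi^m)}_{S^{1/2}}\le C_0^m\prod_j\norm{\phi^j}_{H^{1/2}}.
\end{equation}

We claim that for every $s\ge1/2$,
\begin{equation}\label{Ams}
\norm{A_m(\phi^1,\dots,\phi^m)}_{S^s}\les m^{s-1/2}C_0^m\sum_l\norm{\phi^l}_{H^s}\prod_{j\ne l}\norm{\phi^j}_{H^{1/2}}.
\end{equation}
For $s>1/2$, write $A_m(\phi^1,\dots,\phi^m)=\sum_Kg^K$ with
\[
g^K=A_m(P_{\le K}\phi^1,\dots,P_{\le K}\phi^m)-A_m(P_{\le K/2}\phi^1,\dots,P_{\le K/2}\phi^m).
\]
By \eqref{Am} the series converges in $S^{1/2}$, and
\[
\norm{g^K}_{S^{1/2}}\le C_0^m\sum_l\norm{P_K\phi^l}_{H^{1/2}}\prod_{j\ne l}\norm{\phi^j}_{H^{1/2}}.
\]
The spectrum of $g^K$ lies in $[-2mK,2mK]$, so
\[
N^s\norm{P_NA_m(\phi^1,\dots,\phi^m)}_{S_N}\le\sum_{K\ge N/(4m)}(N/K)^{s-1/2}\,K^{s-1/2}\norm{g^K}_{S^{1/2}}.
\]
Young's inequality gives \eqref{Ams}.

Take $\delta\le1/(2C_0)$. If $\phi\in H^s$, then $u=\sum_mA_m(\phi,\dots,\phi)$ converges absolutely in $S^s$ by \eqref{Ams}. It solves \eqref{int} by the definition of $A_m$, and $u^3\in B^s$ by Proposition \ref{tri}. If $\tilde u$ corresponds to a second such datum $\tilde\phi$, multilinearity and \eqref{Ams} give
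\begin{equation}\label{lip}
\norm{u-\tilde u}_{S^s}\les\big(1+\norm{\phi}_{H^s}+\norm{\tilde\phi}_{H^s}\big)\norm{\phi-\tilde\phi}_{H^s}.
\end{equation}

\subsection*{Uniqueness}
Let $T_1\le1$, and let $v\in C([-T_1,T_1];H^{1/2})$ be a solution with datum $\phi$ and with $v^3\in B^{1/2}(T_1)$. For $0\le\theta\le T_1$ put
\[
\beta(\theta)=\norm{v^3}_{B^{1/2}(\theta)},\qquad v^\theta=W\phi+\Du(1_{|t|\le\theta}v^3).
\]
Then $v^\theta=v$ for $|t|\le\theta$, and $\norm{v^\theta}_{S^{1/2}}\les\delta+\beta(\theta)$. Proposition \ref{tri} gives $\beta\les(\delta+\beta)^3$, so for small $\delta$ the function $\beta$ never equals $\delta$. It is continuous by dominated convergence, and $\beta(0)=0$. Hence $\beta(T_1)<\delta$ and $\norm{v^{T_1}}_{S^{1/2}}\les\delta$. The same applies to $u$, and so
\[
\norm{u^3-v^3}_{B^{1/2}(T_1)}\les\delta^2\norm{u^{T_1}-v^{T_1}}_{S^{1/2}}\les\delta^2\norm{u^3-v^3}_{B^{1/2}(T_1)}.
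\]
For small $\delta$ this forces $u^3=v^3$, and then $u=v$, on $[-T_1,T_1]$.

\subsection*{Rescaling}
Put $\varepsilon=\delta/2$ and $\lambda=(1+2R/\delta)^2$. For $\phi\in\Omega_R^s$,
\[
\norm{\phi_\lambda}_{H^{1/2}}\le\varepsilon+\lambda^{-1/2}R\le\delta.
\]
Set $T=\lambda^{-2}/2$ and undo \eqref{scale}. We obtain a solution $u\in C([-2T,2T];H^s)$ with $u^3\in B^s(2T)$, the first statement of (b), and, from \eqref{lip}, part (c).

\subsection*{Real data}
If $\phi$ is real, then so is each $A_m(\phi,\dots,\phi)$, and hence so is $u$. If also $\phi\in H^\infty$, then $u\in C([-T,T];H^\infty)$, because $\varepsilon$ and $T$ do not depend on $s$. Any other real solution $v\in C([-T,T];H^\infty)$ with the same datum satisfies
\[
\frac{d}{dt}\int(u-v)^2dx=\frac13\int(u^2+uv+v^2)_x\,(u-v)^2dx,
\]
so $v=u$ by Gronwall's inequality. Thus $\phi\mapsto u$ extends the classical solution map. The continuous extension is unique, since for real $\phi\in\Omega_R^s$ the real data $P_{\le K}\phi\in H^\infty\cap\Omega^s_R$ converge to $\phi$ in $H^s$.

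\section{Comparison with the Spaces $F^s$}\label{s6}

We recall the spaces of \cite{Guo}. Write $N=2^k$ and $\sigma=\tau-\omega(\xi)$, and let $Q_j$ be the space-time multiplier with symbol $\eta_j(\sigma)$. For $v\in L^2(\R^2)$ with spectrum in $\{N/2\le|\xi|\le2N\}$ (in $[-2,2]$ if $k=0$), put
\begin{align*}
\norm{v}_{X_k}&=\sum_{j\ge0}2^{j/2}(1+2^{j/2}N^{-1})\norm{Q_jv}_{L^2(\R^2)},\\
\norm{v}_{Y_k}&=N^{-1/2}\norm{(\partial_t+\Hl\partial_x^2-1)v}_{L^1_xL^2_t(\R^2)}.
\end{align*}
Elements of $Y_k$ must also have Fourier support in $\{|\sigma|\le N\}$. Let $Z_k=X_k$ for $k<100$ and $Z_k=X_k+Y_k$ for $k\ge100$. Then
\[
\norm{v}_{F^s}^2=\sum_kN^{2s}\norm{v_N}_{Z_k}^2,
\]
and $F^s(T)$ is the space of restrictions to $|t|\le T$. Throughout this section $\chi$ is as in Lemma \ref{key} and equals $1$ on $\{1/2\le|\xi|\le2\}$.

\begin{proposition}\label{comp}
Let $s\ge1/2$.

(a) The restriction to $\Sigma$ of a function in $F^s$ belongs to $S^s$.

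(b) If $2T\le1$ and $u\in C([-2T,2T];H^s)$ is a solution with $u^3\in B^s(2T)$, then $u\in F^s(T)$.
\end{proposition}

\begin{proof}
(a) A function $v\in X_k$ can be written as $\int e^{it\sigma}W(t)\phi_\sigma\,d\sigma$, where $\phi_\sigma$ has spectrum in $I_N$ and $\int\norm{\phi_\sigma}_{L^2}d\sigma\les\norm{v}_{X_k}$. By \eqref{free}, $\norm{v}_{S_N}\les\norm{v}_{X_k}$. If $v\in Y_k$ and $G=(\partial_t+\Hl\partial_x^2-1)v$, then for $|t|\le1$
\[
v(t)=-e^t\int_{t'>t}W(t-t')\chi(D/N)\big[1_{t'\ge-1}e^{-t'}G(t')\big]\,dt'.
\]
Lemma \ref{key} gives $\norm{v}_{S_N}\les\norm{v}_{Y_k}$. Both formulas also show that $v\in C_tL^2_x$. Now sum in $k$.

(b) Constants may now depend on $u$ and $T$. Extend $u$ to $\Sigma$ as $W\phi+\Du(1_{|t|\le2T}u^3)\in S^s$. Choose $\psi\in C_c^\infty(-2T,2T)$ equal to $1$ on $[-T,T]$, and let $\Lambda$ be the multiplier with symbol $(i\sigma-1)^{-1}$. Then
\[
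\psi u_N=\Lambda(g+h),\qquad g=\tfrac13\psi\,\partial_xP_N(u^3),\qquad h=(\psi'-\psi)u_N.
\]
By \eqref{lin}, we may replace $L^2_xL^\infty_t$ by $L^\infty$ in \eqref{max}. So Proposition \ref{tri} also holds with $L^2$ in place of $L^1_xL^2_t$ in the definition of $B^s$. Hence there are $c_N$ with $\sum N^{2s}c_N^2<\infty$ and
\begin{equation}\label{gh}
\norm{g}_{L^1_xL^2_t}+\norm{g}_{L^2}\les N^{1/2}c_N,\qquad\norm{h}_{L^2}\les c_N.
\end{equation}

We also need a crude bound at large $j$. On $|t|\le2T$ the equation gives $u_t\in L^\infty_tH^{-3/2}$. Interpolating with $u\in L^\infty_tH^{1/2}$, we get $u\in C^{1/4}_tL^2_x$. Since $H^{1/2}\subset L^4$, also $u^3\in C^{1/4}_tL^1_x$. By Bernstein's inequality, $g$ and $h$ have norm $O(N^{3/2})$ in $C_t^{1/4}L^2_x$, and hence in $H^{1/5}_tL^2_x$. As $1+|\sigma|\les N^2(1+|\tau|)$,
\begin{equation}\label{crude}
\norm{Q_jg}_{L^2}+\norm{Q_jh}_{L^2}\les2^{-j/5}N^2.
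\end{equation}

Let $Q=\sum_{j<k}Q_j$ if $k\ge100$, and $Q=0$ otherwise. For fixed $\tau$, the function $\xi\mapsto\eta_0(2\sigma/N)\chi(\xi/N)$ is bounded in $C^2$ and is supported in a set of measure $O(1)$, because $|\omega'|\sim N$. Its inverse Fourier transform is therefore $O((1+|x|)^{-2})$, uniformly in $\tau$. Plancherel's theorem in $t$ and Minkowski's inequality then give, for $k\ge100$,
\[
\norm{\Lambda Qg}_{Y_k}=N^{-1/2}\norm{Qg}_{L^1_xL^2_t}\les N^{-1/2}\norm{g}_{L^1_xL^2_t}\les c_N.
\]
The remainder $r=(1-Q)g+h$ satisfies
\[
\norm{\Lambda r}_{X_k}\les\sum_j2^{-j/2}\norm{Q_jr}_{L^2}+N^{-1}\sum_j\norm{Q_jr}_{L^2}.
\]
The first term is $O(c_N)$ by \eqref{gh}, since $Q_j(1-Q)=0$ unless $2^j\gtrsim N$. In the second, use \eqref{gh} for $j\le5(s+2)k$ and \eqref{crude} for larger $j$. This bounds it by a multiple of $(1+k)N^{-1/2}c_N+N^{-s-1}$. Altogether $\norm{\psi u_N}_{Z_k}\les c_N+N^{-s-1}$, so $\psi u\in F^s$.
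\end{proof}

Part (b) shows that the solution of Section \ref{s5} lies in $F^s(T)$, and part (a) shows that $F^s(T)\subset C([-T,T];H^s)$. By part (a), Proposition \ref{tri} and translation in time, the cube of a function in $F^{1/2}$ lies in $B^{1/2}(T_1)$ for every $T_1>0$. This property is preserved by dilations. Thus the uniqueness class contains all dilates of functions in $F^{1/2}$, and in particular the set $B(u_0)$ of \cite{Guo}. This completes the proof of Theorem \ref{main}.

\end{document}
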